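\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\times}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fall}{\quad\text{for all }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Homoclinic continuation via the Brouwer degree]{Global Continuation of Homoclinic Solutions\\ via the Brouwer Degree}
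\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\"otzsche and Skiba described the global branch of homoclinic solutions through a hyperbolic solution of a nonautonomous difference equation, using a degree for proper Fredholm maps. We give a short proof of their theorem based on the Brouwer degree. The idea is to let the parameter drift slowly back to its reference value in both time directions, after which a single change of coordinates makes the problem finite-dimensional. No Fredholm theory is involved. As a by-product, the exponential dichotomies on the half axes and the rank condition, previously required for all parameters, can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
A hyperbolic homoclinic solution $\phi^\ast$ of a nonautonomous difference equation
\begin{equation}
	\tag{$\Delta_\lambda$}
	\boxed{x_{t+1}=f_t(x_t,\lambda)}
	\label{deq}
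\end{equation}
continues to a unique local branch when the real parameter $\lambda$ stays close to its reference value $\lambda^\ast$ (see \cite{Poe}). The fate of this branch far from $\lambda^\ast$ is the subject of a theorem of P\"otzsche and Skiba \cite[Thm.~4.4]{PS}.\footnote{Numbers of statements and formulas in \cite{PS} refer to the arXiv version.} Suppose that the limit equations of \eqref{deq} have no nontrivial bounded entire solutions. Then, roughly speaking, either the two halves of the branch meet again, or each of them is unbounded or reaches the boundary of the domain.

Since $\lambda$ acts at all times, changing it is in general not a compact perturbation, and the classical degrees do not apply directly. The proof in \cite{PS} therefore has three layers:
\begin{itemize}
	\item[(1)] The operator associated with \eqref{deq} is shown to be Fredholm of index $0$. For this, exponential dichotomies on both half axes, with projectors of equal rank, are assumed for every $\lambda$.
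	\item[(2)] The operator is shown to be proper on closed bounded sets.
	\item[(3)] Two global implicit function theorems \cite[Thms.~A.1, A.2]{PS}, going back to Kielh\"ofer and to Ev\'equoz, are applied. They rest on the degree for proper Fredholm maps of Fitzpatrick, Pejsachowicz and Rabier \cite{FPR,PR}.
\end{itemize}

\subsection{Results and structure}
We prove the theorem without (1) and (3), and with one short compactness lemma in place of (2). To this end, \eqref{deq} is approximated by
\begin{equation}
	x_{t+1}=f_t\bigl(x_t,\lambda^\ast+\chi_t^n(\lambda-\lambda^\ast)\bigr),
	\qquad
	\chi_t^n:=\max\set{0,1-\tfrac{\abs{t}}{n}},
	\label{drift}
\end{equation}
with $n\in\N$ large. Two observations carry the argument:
\begin{itemize}
	\item The parameter in \eqref{drift} varies slowly. Hence a loss of compactness as $n\to\infty$ would produce a nontrivial bounded solution of a limit equation with \emph{constant} parameter, and there is none (Lemma~\ref{lemcomp}).
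	\item For $\abs{t}\geq n$ the parameter equals $\lambda^\ast$. Hence all but finitely many of the equations \eqref{drift} are solved by the contraction principle, using hyperbolicity at $\lambda^\ast$ alone (Lemma~\ref{lemchart}).
\end{itemize}
The remaining equations are handled by the Brouwer degree (Prop.~\ref{propend}). The outcome, Thm.~\ref{thmmain}, has all conclusions of \cite[Thm.~4.4]{PS} under fewer assumptions.

Sect.~\ref{sec2} fixes the setting, Sects.~\ref{sec3} and \ref{sec4} contain the proof, and Sect.~\ref{sec5} gives an equation to which only the present version applies. Apart from the contraction principle and the Arzel\`a--Ascoli theorem, we use just the two classical tools stated in App.~\ref{appA}. Two conventions on limit equations, on which the proof in \cite{PS} also relies, are discussed in App.~\ref{appB}; the theorem is false without them.

As for related work, the later papers \cite{PS2,LPS} on homoclinic solutions and the abstract continuation theorems in \cite{DZ,LS} remain within the Fredholm setting. Several of our ingredients are well known. Isolating a compact component and comparing degrees on its two sides is the method of Leray--Schauder \cite{LeS} and Rabinowitz \cite{Rab}; see also \cite[Thm.~II.6.1]{Kie}. Compactness is derived from translations and limit equations in \cite{SS,Rabier,PeS} and \cite[Lemma~3.2]{PS}, and Lemma~\ref{lemcomp} adapts that argument. The cut-off in Lemma~\ref{lemchart} is the usual one from invariant manifold theory. Truncation is a common device for problems on unbounded domains (e.g.\ \cite{Gen}), as is a slow parameter drift in Conley index theory (e.g.\ \cite{KMO}). What appears to be new is the use of \eqref{drift} as a substitute for Fredholm theory, and the resulting removal of assumptions.

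\subsection{Notation and sequence spaces}
Nothing depends on the choice of norm on $\R^d$, and we take $\abs{\cdot}$ to be Euclidean. The Banach space $\ell_0$ consists of all sequences $\phi=(\phi_t)_{t\in\Z}$ in $\R^d$ with $\phi_t\to0$ as $\abs{t}\to\infty$, normed by $\norm{\phi}:=\sup_t\abs{\phi_t}$. If $\Omega\subseteq\R^d$ is an open neighborhood of $0$, then the set $\ell_0(\Omega)$ of $\Omega$-valued sequences is open in $\ell_0$. On a compact subset of $\ell_0$ the convergence $\phi_t\to0$ is uniform, as a finite $\eps$-net shows.

The product $\ell_0\tm\R$ carries the maximum norm, and $\Pi_1,\Pi_2$ are the projections onto its factors. Closures and boundaries are taken in the ambient Banach space, and $B_\eps(x)$ denotes an open ball.

\section{Nonautonomous difference equations}
\label{sec2}
We work under the standing assumptions of \cite{PS}.

\begin{hyp}
	The set $\Lambda\subseteq\R$ is an open interval, $\Omega\subseteq\R^d$ is an open convex neighborhood of $0$, and the maps $f_t\colon\Omega\tm\Lambda\to\R^d$, $t\in\Z$, have these properties:
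	\begin{itemize}
		\item[$(H_0)$] On each bounded subset of $\Omega\tm\Lambda$ they are bounded, uniformly in $t$.
		\item[$(H_1)$] On each bounded subset of $\Omega\tm\Lambda$ they are uniformly continuous, uniformly in $t$.
		\item[$(H_2)$] The derivatives $D_1f_t$ exist and are continuous. For fixed $\lambda$ they are bounded on bounded subsets of $\Omega$, uniformly in $t$. For all $\eta>0$, $\lambda_0\in\Lambda$ there is a $\delta>0$ such that
		$$
			\sup_{t\in\Z}\abs{D_1f_t(x,\lambda)-D_1f_t(x_0,\lambda_0)}<\eta
		$$
		whenever $x,x_0\in\Omega$, $\lambda\in\Lambda$ satisfy $\abs{x-x_0}<\delta$, $\abs{\lambda-\lambda_0}<\delta$.
		\item[$(H_3)$] $f_t(0,\lambda)\to0$ as $\abs{t}\to\infty$, for each $\lambda\in\Lambda$.
	\end{itemize}
	Moreover, a point $p=(\phi^\ast,\lambda^\ast)$ is given in the set of \emph{homoclinic solutions}
	$$
		S:=\set{(\phi,\lambda)\in\ell_0(\Omega)\tm\Lambda\mid\phi_{t+1}=f_t(\phi_t,\lambda)\text{ for all }t\in\Z}.
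	$$
\end{hyp}

After a translation of $\Lambda$ we assume from now on that $\lambda^\ast=0$.

By $(H_1)$ the maps $f_t$ extend continuously to $\overline\Omega\tm\Lambda$, where $(H_0)$ and $(H_1)$ remain valid. The \emph{limit set} $\omega(\lambda)$ consists of all sequences $g=(g_t)_{t\in\Z}$ of maps $\overline\Omega\to\R^d$ such that, for some integers $s_n\to\infty$,
\begin{equation}
	f_{t+s_n}(\cdot,\lambda)\to g_t\quad\text{uniformly on compact sets, for each }t\in\Z.
	\label{limit}
\end{equation}
The limit set $\alpha(\lambda)$ is defined likewise with $s_n\to-\infty$. By $(H_0)$, $(H_1)$, the Arzel\`a--Ascoli theorem and a diagonal argument, every sequence of integers has a subsequence along which \eqref{limit} holds for some $g$. A limit set is \emph{admissible} if, for each of its elements $g$, the only bounded sequence $\psi$ in $\overline\Omega$ with $\psi_{t+1}=g_t(\psi_t)$ on $\Z$ is $\psi=0$.

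Finally, consider the variational equation
\begin{equation}
	\tag{$V$}
	\boxed{x_{t+1}=A_tx_t,\qquad A_t:=D_1f_t(\phi_t^\ast,\lambda^\ast),}
	\label{var}
\end{equation}
whose coefficients are bounded by $(H_2)$. Put $\Phi(t,s):=A_{t-1}\cdots A_s$ for $s<t$ and $\Phi(t,t):=I$. Equation \eqref{var} has an \emph{exponential dichotomy} (ED) on $\Z$ if there are projections $P_t$ and constants $M\geq1$, $\theta\in(0,1)$ such that $P_{t+1}A_t=A_tP_t$, each $A_t\colon\ker P_t\to\ker P_{t+1}$ is invertible, and
\begin{equation}
	\abs{\Phi(t,s)P_s}\leq M\theta^{t-s},\qquad
	\abs{\bar\Phi(s,t)(I-P_t)}\leq M\theta^{t-s}\fall s\leq t.
	\label{ed}
\end{equation}
Here $\bar\Phi(s,t)$ is the inverse of $\Phi(t,s)\colon\ker P_s\to\ker P_t$. In \cite{PS} this property is written as $1\notin\Sigma(\lambda^\ast)$.

\section{Slowly varying parameters}
\label{sec3}
The equations \eqref{deq} and \eqref{drift} correspond to the operators
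$$
	\sG(\phi,\lambda)_t:=\phi_{t+1}-f_t(\phi_t,\lambda),\qquad
	\sG_n(\phi,\lambda)_t:=\phi_{t+1}-f_t(\phi_t,\chi_t^n\lambda).
$$
They satisfy
\begin{equation}
	\sG_n(\phi,0)=\sG(\phi,0),\qquad
	\sG_n(\phi,\lambda)_t=\sG(\phi,0)_t\quad\text{for }\abs{t}\geq n.
	\label{tails}
\end{equation}
By $(H_1)$ and $(H_3)$ they are continuous maps $\ell_0(\Omega)\tm\Lambda\to\ell_0$. In particular, $S=\sG^{-1}(0)$ is closed in $\ell_0(\Omega)\tm\Lambda$.

\begin{lem}[compactness]\label{lemcomp}
	Let $\alpha(\lambda),\omega(\lambda)$ be admissible for all $\lambda\in\Lambda$, and let $J\subset\Lambda$ be compact. Suppose that $(\phi^n)_{n\in\N}$ is a bounded sequence in $\ell_0(\Omega)$ and that $\mu_t^n\in J$ satisfy
	\begin{equation}
		\phi_{t+1}^n=f_t(\phi_t^n,\mu_t^n)\fall t,n,\qquad
		\lim_{n\to\infty}\sup_{t\in\Z}\abs{\mu_{t+1}^n-\mu_t^n}=0.
		\label{slow}
	\end{equation}
	Then a subsequence of $(\phi^n,\mu_0^n)$ converges in $\ell_0\tm J$. Its limit $(\phi,\lambda)$ belongs to $S$, provided $\phi\in\ell_0(\Omega)$.
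\end{lem}
\begin{proof}
	We claim that $\sup_n\abs{\phi_t^n}\to0$ as $\abs{t}\to\infty$. Suppose not. Since each single $\phi^n$ lies in $\ell_0$, after passing to a subsequence there are $\eta>0$ and integers $s_n$ tending to $\infty$ or to $-\infty$ with $\abs{\phi_{s_n}^n}\geq\eta$. Along a further subsequence we have
	$$
		\mu_{s_n}^n\to\lambda\in J,\qquad
		\phi_{t+s_n}^n\to\psi_t\in\overline\Omega\fall t\in\Z,
	$$
	and \eqref{limit} holds with some $g\in\alpha(\lambda)\cup\omega(\lambda)$. By \eqref{slow}, also $\mu_{t+s_n}^n\to\lambda$ for each fixed $t$. Thus $(H_1)$ gives
	$$
		\psi_{t+1}
		=\lim_{n\to\infty}f_{t+s_n}(\phi_{t+s_n}^n,\mu_{t+s_n}^n)
		=\lim_{n\to\infty}f_{t+s_n}(\psi_t,\lambda)
		=g_t(\psi_t).
	$$
	As $\psi$ is bounded and $\abs{\psi_0}\geq\eta$, this contradicts admissibility.

	Now choose a subsequence of the original sequence along which $\mu_0^n$ converges to some $\lambda\in J$ and $\phi^n$ converges pointwise to some $\phi$. By the claim, $\phi^n\to\phi$ in $\ell_0$. Since $\mu_t^n\to\lambda$ for each $t$, we obtain $\phi_{t+1}=f_t(\phi_t,\lambda)$.
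\end{proof}

Taking $\mu_t^n$ independent of $t$, we see that under the same admissibility assumption
\begin{equation}
	\text{bounded subsets of }S\cap(\ell_0\tm J)\text{ have compact closure.}
	\label{relcomp}
\end{equation}
Since $S$ is closed in the open set $\ell_0(\Omega)\tm\Lambda$, it is then locally compact.

\section{Continuation of hyperbolic solutions}
\label{sec4}
One contraction argument provides both the local branch through $p$ and the coordinates in which \eqref{drift} becomes finite-dimensional.

\begin{lem}[coordinates and local branch]\label{lemchart}
	If \eqref{var} has an ED on $\Z$, then there exist $\eps,\delta>0$ such that:
	\begin{itemize}
		\item[(a)] There is a Lipschitz continuous homeomorphism $\sH$ of $\ell_0$ onto itself with $\sH(\phi^\ast)=0$ such that, for all $\phi\in\ell_0(\Omega)$ and $t\in\Z$,
		$$
			\abs{\phi_t-\phi_t^\ast}\leq\eps
			\quad\Rightarrow\quad
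			\sH(\phi)_t=\sG(\phi,0)_t.
		$$
		\item[(b)] For $N:=B_\eps(\phi^\ast)\tm(-\delta,\delta)$ the set $S\cap N$ is the graph of a continuous function $(-\delta,\delta)\to\ell_0$.
	\end{itemize}
\end{lem}
\begin{proof}
	The bounded operator $(\sL x)_t:=x_{t+1}-A_tx_t$ is invertible on $\ell_0$. Indeed, by \eqref{ed} the usual formula
	$$
		x_t=\sum_{s<t}\Phi(t,s+1)P_{s+1}y_s-\sum_{s\geq t}\bar\Phi(t,s+1)(I-P_{s+1})y_s
	$$
	defines a bounded right inverse $y\mapsto x$. If $\sL x=0$, then $P_tx_t=\Phi(t,s)P_sx_s\to0$ as $s\to-\infty$ and $(I-P_t)x_t=\bar\Phi(t,s)(I-P_s)x_s\to0$ as $s\to\infty$, so $x=0$.

	By $(H_2)$ we can choose $\eps>0$ such that, for all $t\in\Z$ and $\abs{\xi},\abs{\lambda}\leq\eps$,
	\begin{equation}
		(\phi_t^\ast+\xi,\lambda)\in\Omega\tm\Lambda,\qquad
		\abs{D_1f_t(\phi_t^\ast+\xi,\lambda)-A_t}\leq\kappa:=\frac{1}{2\norm{\sL^{-1}}}.
		\label{small}
	\end{equation}
	Let $\rho$ be the nearest point projection of $\R^d$ onto $\overline{B_\eps(0)}$, which is $1$-Lipschitz, and put
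	$$
		\sR(x,\lambda)_t:=f_t(\phi_t^\ast+\rho(x_t),\lambda)-\phi_{t+1}^\ast-A_t\rho(x_t).
	$$
	By $(H_1)$ and $(H_3)$ this is a continuous map $\ell_0\tm[-\eps,\eps]\to\ell_0$. It vanishes at $(0,0)$, is $\kappa$-Lipschitz in $x$ by \eqref{small}, and for $\phi^\ast+x\in\ell_0(\Omega)$ it satisfies
	\begin{equation}
		\abs{x_t}\leq\eps
		\quad\Rightarrow\quad
		(\sL x-\sR(x,\lambda))_t=\sG(\phi^\ast+x,\lambda)_t.
		\label{agree}
	\end{equation}
	The maps $x\mapsto\sL^{-1}(y+\sR(x,\lambda))$ are contractions of $\ell_0$ with constant $\frac12$. Hence $\sL x-\sR(x,\lambda)=y$ has a unique solution $x(y,\lambda)$, which is continuous in $(y,\lambda)\in\ell_0\tm[-\eps,\eps]$, and $x(0,0)=0$.

	By \eqref{agree}, assertion (a) holds for $\sH(\phi^\ast+x):=\sL x-\sR(x,0)$. For (b) choose $\delta\leq\eps$ such that $\norm{x(0,\lambda)}<\eps$ when $\abs{\lambda}<\delta$. Then \eqref{agree} shows that $S\cap N$ is the graph of $\lambda\mapsto\phi^\ast+x(0,\lambda)$.
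\end{proof}

Thus $S\cap N$ is an arc, made up of $p$ and the two connected halves
$$
	\gamma_\pm:=\set{(\phi,\lambda)\in S\cap N\mid\pm\lambda>0}.
$$
The key step says that no compact piece of $S$ has $p$ as its only end.

\begin{prop}[no single end]\label{propend}
	Let \eqref{var} have an ED on $\Z$ and let $\alpha(\lambda),\omega(\lambda)$ be admissible for all $\lambda\in\Lambda$. Then there is no compact set $K\subseteq S$ such that $K\setminus\set{p}$ is open in $S$ and $K\cap N=\set{p}\cup\gamma_+$. The same holds with $\gamma_-$ in place of $\gamma_+$.
\end{prop}
\begin{proof}
	The substitution $\lambda\mapsto-\lambda$ reduces the second assertion to the first. Suppose that $K$ exists.

	(I) \emph{Isolation.} With the half spaces $X_\pm:=\set{(\phi,\lambda)\in\ell_0\tm\R\mid\pm\lambda\geq0}$ put
	$$
		K_+:=K\cap X_+,\qquad
		K_-:=(K\cap X_-)\setminus\set{p}=(K\cap X_-)\setminus N.
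	$$
	These sets are compact. Moreover, $K_\pm$ is open in $S\cap X_\pm$; at the point $p\in K_+$ this follows from $S\cap X_+\cap N\subseteq K_+$. Hence, for sufficiently small $r\in(0,\frac\eps2)$, the bounded sets $U_\pm:=\set{z\in X_\pm\mid\dist(z,K_\pm)<r}$ satisfy
	\begin{equation}
		\overline{U_\pm}\subseteq\ell_0(\Omega)\tm J,\qquad
		\overline{U_\pm}\cap S=K_\pm,
		\label{isol}
	\end{equation}
	where $J\subset\Lambda$ is a compact interval containing $0$. (If $K_-$ is empty, so is $U_-$.)

	(II) \emph{Choice of $n$.} For all large $n$, the map $\sG_n$ has no zero in the closed sets $\overline{U_\pm}\setminus U_\pm$. Otherwise, one of these sets contains zeros $(\phi^n,\lambda_n)$ of $\sG_n$ for infinitely many $n$. Lemma~\ref{lemcomp} with $\mu_t^n:=\chi_t^n\lambda_n$, so that $\mu_0^n=\lambda_n$, then yields a point of $S$ in this set, contrary to \eqref{isol}.

	Fix such an $n$, so large that also $\abs{\phi_t-\phi_t^\ast}\leq\frac\eps2$ for all $\abs{t}\geq n$ and all $(\phi,\lambda)$ in the compact set $K$. Since $r<\frac\eps2$, we get from \eqref{tails} and Lemma~\ref{lemchart}(a) that
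	\begin{equation}
		\sG_n(\phi,\lambda)_t=\sH(\phi)_t\fall\abs{t}\geq n,\ (\phi,\lambda)\in\overline{U_\pm}.
		\label{finite}
	\end{equation}

	(III) \emph{Reduction to finite dimensions.} Consider the finite-dimensional space $E:=\set{y\in\ell_0\mid y_t=0\text{ for }\abs{t}\geq n}$ and define
	$$
		\Psi(y,\lambda):=(\sH^{-1}(y),\lambda),\qquad
		W_\pm:=(E\tm\R)\cap\Psi^{-1}(U_\pm),\qquad
		h:=\sG_n\circ\Psi.
	$$
	The set $W_\pm$ is open in $(E\tm\R)\cap X_\pm$, and it is bounded because $\sH$ is Lipschitz. By \eqref{finite}, $h$ maps $\overline{W_\pm}$ into $E$, and by (II) it has no zero in $\overline{W_\pm}\setminus W_\pm$. The slices of $W_\pm$ are empty for large $\abs{\lambda}$. So the homotopy invariance $(D_3)$ of the Brouwer degree gives
	\begin{equation}
		\deg(h_0,V_+)=\deg(h_0,V_-)=0,
		\label{zero}
	\end{equation}
	where $h_0:=h(\cdot,0)$ and $V_\pm:=\set{y\in E\mid(y,0)\in W_\pm}$.

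	(IV) \emph{Contradiction.} By \eqref{tails} we have $h_0(y)=\sG(\sH^{-1}(y),0)$. Lemma~\ref{lemchart}(a) therefore provides an open ball $B\subseteq V_+$ in $E$ around $0$ with $h_0(y)=y$ on $\overline B$. By \eqref{isol}, the zeros of $h_0$ in $\overline{V_\pm}$ are precisely the $y\in E$ with $\Psi(y,0)\in K_\pm$. At $\lambda=0$ the sets $K_+$ and $K_-$ differ only by the point $p=\Psi(0,0)$. Consequently, $V_0:=(V_+\cap V_-)\setminus\overline B$ contains all zeros in $\overline{V_-}$, and $V_0\cup B$ contains all zeros in $\overline{V_+}$. Now $(D_1)$ and $(D_2)$ yield
	$$
		\deg(h_0,V_+)=\deg(h_0,V_0)+\deg(h_0,B)=\deg(h_0,V_-)+1,
	$$
	which contradicts \eqref{zero}.
\end{proof}

The main result now follows by point-set topology.

\begin{thm}[global continuation in $\ell_0$]\label{thmmain}
	In addition to $(H_0)$--$(H_3)$ assume:
	\begin{itemize}
		\item[(i)] The variational equation \eqref{var} has an ED on $\Z$.
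		\item[(ii)] The limit sets $\alpha(\lambda),\omega(\lambda)$ are admissible for all $\lambda\in\Lambda$.
	\end{itemize}
	Let $C$ be the component of $S$ containing $p=(\phi^\ast,\lambda^\ast)$ and
	$$
		C_\pm:=\set{(\phi,\lambda)\in C\mid\pm(\lambda-\lambda^\ast)\geq0}.
	$$
	Then at least one of the following holds:
	\begin{itemize}
		\item[(a)] $C_-\cap C_+\neq\set{p}$.
		\item[(b)] Each of the two sets $D=C_+$ and $D=C_-$ is connected, and
		\begin{equation}
			D\text{ is unbounded,}\quad\text{or }\
			\Pi_1(\overline D)\cap\partial\ell_0(\Omega)\neq\emptyset,\quad\text{or }\
			\overline{\Pi_2(D)}\cap\partial\Lambda\neq\emptyset.
			\label{escape}
		\end{equation}
	\end{itemize}
	If $\Omega=\R^d$ and $\Lambda=\R$, then exactly one of the following holds:
	\begin{itemize}
		\item[(c)] $C=\set{p}\cup\Gamma_+\cup\Gamma_-$ with disjoint unbounded sets $\Gamma_+,\Gamma_-$, which are the components of $C\setminus\set{p}$.
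		\item[(d)] $C\setminus\set{p}$ is connected.
	\end{itemize}
\end{thm}

\begin{rem}\label{remmain}
	(1) In \cite[Thm.~4.4]{PS} it is assumed in addition that, for every $\lambda\in\Lambda$, the equation $x_{t+1}=D_1f_t(\phi_t^\ast,\lambda)x_t$ has EDs on both half axes, with projectors of equal rank.

	(2) Alternative (c) in \cite{PS} does not mention that $\Gamma_\pm$ are the components of $C\setminus\set{p}$. This extra information is what makes (c) and (d) mutually exclusive.

	(3) Convexity of $\Omega$ is never used, and $(H_2)$ enters only through the boundedness of $(A_t)_{t\in\Z}$ and \eqref{small}. So differentiability is needed only near $p$.
\end{rem}

\begin{proof}[Proof of Thm.~\ref{thmmain}]
	(I) \emph{Components of $C\setminus\set{p}$.} A nonempty open and closed subset of $C\setminus\set{p}$ has $p$ in its closure, since otherwise it would be open and closed in $C$. It therefore meets, and hence contains, one of the connected sets $\gamma_\pm\subseteq C$. In particular, there cannot be three disjoint such subsets. So either $C\setminus\set{p}$ is connected, or it has exactly two components $\Gamma_\pm\supseteq\gamma_\pm$. In the second case the sets $D_\pm:=\Gamma_\pm\cup\set{p}$ are connected and closed in $C$, hence closed in $S$ and in $\ell_0(\Omega)\tm\Lambda$.

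	(II) \emph{In the second case $D_+$ and $D_-$ are not compact.} By symmetry it suffices to treat $D_+$. Let $Y:=S\setminus\Gamma_-$. The set $Y\setminus\set{p}=S\setminus D_-$ is open in the locally compact space $S$, and $Y\cap N=\set{p}\cup\gamma_+$ is homeomorphic to $[0,\delta)$. Thus $Y$ is locally compact. The component of $p$ in $Y$ lies in $C\cap Y=D_+$ and so equals $D_+$. If it were compact, Lemma~\ref{lemsep} would give a compact set $K\supseteq D_+$ which is open in $Y$. Then $K\setminus\set{p}$ is open in $S$ and $K\cap N=\set{p}\cup\gamma_+$, contrary to Prop.~\ref{propend}.

	(III) \emph{Both $D=D_+$ and $D=D_-$ satisfy \eqref{escape}.} Otherwise $D$ is bounded, $J:=\overline{\Pi_2(D)}$ is a compact subset of $\Lambda$, and $\overline D\subseteq\ell_0(\Omega)\tm\Lambda$. The last inclusion gives $D=\overline D$. By \eqref{relcomp} this set is compact, contrary to (II).

	(IV) \emph{The alternatives.} If (a) fails, then $C\setminus\set{p}$ is the disjoint union of its two nonempty open subsets $C_\pm\setminus\set{p}\supseteq\gamma_\pm$. Hence we are in the second case of (I) with $C_\pm=D_\pm$, and (III) gives (b). If $\Omega=\R^d$ and $\Lambda=\R$, then both boundaries in \eqref{escape} are empty. The first case of (I) is then (d), and by (III) the second is (c).
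\end{proof}

\section{An application}
\label{sec5}
The following variant of the Beverton--Holt example in \cite{PS} shows that the assumption in Rem.~\ref{remmain}(1) does not follow from the others.

\begin{exam}[loss of hyperbolicity at infinity]
	Let $d=1$, $\Omega=\Lambda=\R$, $b\in\ell_0$, and consider
	$$
		x_{t+1}=\frac{x_t\sin\lambda}{1+\abs{x_t}}+\lambda b_t
	$$
	with $p=(0,0)$. Then $(H_0)$--$(H_3)$ hold, and (i) holds with $A_t=0$, $P_t=1$. The limit equation is obtained by omitting $\lambda b_t$. For a bounded entire solution $\psi$ of it, $m:=\sup_t\abs{\psi_t}$ satisfies $m\leq m/(1+m)$. So $m=0$, which gives (ii).

	At $\lambda=0$ there is only the zero solution, so (a) fails and both $C_\pm$ are unbounded. Since $\norm{\phi}\leq1+\abs{\lambda}\norm{b}$ on $S$, we conclude that $\Pi_2(C)=\R$. The branch thus passes through $\lambda=\frac\pi2$, where the linearization $x_{t+1}=x_t$ along $\phi^\ast$ has an ED on neither half axis.
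\end{exam}

\section{Outlook}
Discrete time is used chiefly to make the space $E$ finite-dimensional. For ordinary differential equations one expects the same drift to produce a compact perturbation of the identity, so that the Leray--Schauder degree would take the place of the Brouwer degree. We have not carried this out.

\appendix
\section{Degree and separation}
\label{appA}
Let $E$ be a finite-dimensional real normed space, $V\subset E$ open and bounded, and $h\colon\overline V\to E$ continuous without zeros on $\partial V$. The Brouwer degree $\deg(h,V)\in\Z$ with respect to $0$ has the following properties (see \cite[Chap.~1]{Dei}, and \cite{LeS} or \cite[Sect.~11]{Am} for this form of $(D_3)$):
\begin{itemize}
	\item[$(D_1)$] $\deg(\mathrm{id},V)=1$ if $0\in V$, and the degree over the empty set is $0$.
	\item[$(D_2)$] If $V_1,V_2\subseteq V$ are disjoint, open, possibly empty, and their union contains all zeros of $h$, then $\deg(h,V)=\deg(h,V_1)+\deg(h,V_2)$.
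	\item[$(D_3)$] Let $W$ be bounded and open in $E\tm[a,b]$, and let $h\colon\overline W\to E$ be continuous without zeros in $\overline W\setminus W$. Then $\deg(h(\cdot,\lambda),\set{y\mid(y,\lambda)\in W})$ does not depend on $\lambda\in[a,b]$.
\end{itemize}

The second tool is Whyburn's separation lemma \cite[Chap.~I, (9.3)]{Why}: If $A,B$ are disjoint closed subsets of a compact metric space and no component meets both, then the space is the disjoint union of two compact sets containing $A$ and $B$, respectively. We need it in a standard form, known as the \v{S}ura-Bura theorem.

\begin{lem}[separation]\label{lemsep}
	A compact component $D$ of a locally compact metric space $Y$ is contained in a compact open subset of $Y$.
\end{lem}
\begin{proof}
	Choose an open set $O\supseteq D$ whose closure $Q$ in $Y$ is compact. Apply Whyburn's lemma in $Q$ to $A=D$ and $B=Q\setminus O$. The compact piece containing $D$ is open in $Q$ and lies in $O$, so it is open in $Y$.
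\end{proof}

\section{Limit equations}
\label{appB}
This appendix is not needed for the proof. It compares the definitions of Sect.~\ref{sec2} with the wording of \cite{PS} on two points.

First, \eqref{limit} is convergence in the compact-open topology. This is the topology named in \cite[App.~B]{PS}, and it provides the compactness of the hull used there. The metric displayed in \cite[(B.3)]{PS}, however, involves a supremum over all $t\in\Z$. When the hull is compact in that metric, both notions give the same limit sets. In general, the metric cannot be used to define them.

\begin{exam}[convergence uniform in time]\label{exB1}
	Let $d=1$, $\Omega=\Lambda=\R$, $p=(0,0)$ and
	$$
		f_0(x,\lambda):=\lambda,\qquad f_t(x,\lambda):=x^2\quad\text{for }t\neq0.
	$$
	Then $(H_0)$--$(H_3)$ hold. Since $D_1f_t(0,\lambda)=0$, so do all dichotomy assumptions of \cite{PS}. Two distinct translates of $f$ differ at some time by $x^2-\lambda$, and $\sup_{\abs{x}\leq1}\abs{x^2-\lambda}\geq\frac12$. Thus the limit sets for convergence uniform in $t$ are empty, hence vacuously admissible.

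	A homoclinic solution must satisfy $\phi_t=0$ for $t\leq0$ and $\phi_t=\lambda^{2^{t-1}}$ for $t\geq1$, so it exists precisely for $\abs{\lambda}<1$. Therefore $C$ is a bounded graph over $(-1,1)$, and all of (a)--(d) fail.
\end{exam}

Second, admissibility refers to sequences in $\overline\Omega$, which matters only if $\Omega\neq\R^d$. The proof of \cite[Lemma~3.2]{PS} uses it in this sense, since it is applied to pointwise limits of $\Omega$-valued sequences. Sequences in $\Omega$ would not suffice.

\begin{exam}[solutions on the boundary]
	Let $\Omega=\R\tm(-1,1)$, $\Lambda=\R$, and let $k\colon\R\to[0,1]$ be smooth with $k=0$ near $0$ and $k(x)=1$ for $\abs{x}\geq\frac12$. Supplement the equation of Example~\ref{exB1} by
	$$
		y_{t+1}=(1-2^{-\abs{t}})k(x_t).
	$$
	Again $(H_0)$--$(H_3)$ and all dichotomy assumptions hold. An entire solution in $\Omega$ of the limit equation $(x_{t+1},y_{t+1})=(x_t^2,k(x_t))$ has $\abs{x_t}<\frac12$ for all $t$, and therefore vanishes. Yet $C\subset\ell_0(\Omega)\tm\R$ is a bounded graph over $(-1,1)$ which is closed in $\ell_0\tm\R$. So both (a) and (b) fail.
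\end{exam}

\begin{rem}
	If admissibility is required only for sequences in $\Omega$, then Lemma~\ref{lemcomp} still holds when all $\phi_t^n$ lie in one compact subset of $\Omega$. This is the case in small neighborhoods of compact subsets of $\ell_0(\Omega)\tm\Lambda$. Hence the local compactness of $S$, Prop.~\ref{propend} and steps (I), (II) in the proof of Thm.~\ref{thmmain} are unaffected. The theorem then holds with the middle condition in \eqref{escape} replaced by
	$$
		\inf\set{\dist(\phi_t,\partial\Omega)\mid(\phi,\lambda)\in D,\ t\in\Z}=0.
	$$
\end{rem}

\end{document}
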